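\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Anderson transition: exact separation of the orthogonal, unitary and symplectic scaling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that finite size scaling at the three dimensional Anderson transition depends on time reversal symmetry. We prove statements of this kind for the lattice model itself, for every cross section $L\times L$ with $L\ge3$. The scaled cumulant generating function of the second smallest Lyapunov exponent has its nontrivial zero at exactly $4$, $6$ or $10$ in the orthogonal, unitary or symplectic class. The orthogonal and unitary functions differ by more than $2/\Lambda$, where $\Lambda$ is the orthogonal localization length in units of $L$. The growth rate of the conductance moment $\langle g^{-q}\rangle$ of a long bar is singular exactly at $q=-1/2$ and $q=\beta k(k+1)/4$, where $\beta$ is the Dyson index and $1\le k<L^2$. In a magnetic field, the time reversal asymmetry of the spectrum equals a Thouless number.
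\end{abstract}

\maketitle

\noindent
The nonlinear sigma model assigns the Anderson transition to an orthogonal, a unitary or a symplectic universality class \cite{EM}. Whether lattice models respect this classification was at one time in doubt \cite{DOUBT}. Slevin and Ohtsuki \cite{SO97} addressed the question by simulating bars of width $L\le14$. They found that a magnetic field changes the scaling function, the critical exponent $\nu$ and the critical conductance distribution. Later simulations give $\nu\approx1.57$ in the orthogonal class \cite{SOO} and $\nu\approx1.44$ in the unitary class \cite{SOU}, with errors of about half a percent, and multifractal analysis separates all three classes \cite{UV}. This evidence rests on fits and on extrapolation in $L$.

The classes are labeled by the Dyson index. It is $\beta=1$ when time reversal symmetry (TRS) and spin rotation symmetry both hold, $\beta=2$ without TRS, and $\beta=4$ with TRS alone. Exact relations involving $\beta$ are known in effective theories. One is the Dorokhov--Mello--Pereyra--Kumar (DMPK) theory of weakly disordered wires \cite{BEEN}. Another is the sigma model, where Gruzberg, Ludwig, Mirlin and Zirnbauer derived relations between scaling dimensions from Weyl group invariance and discussed their DMPK counterparts \cite{WEYL}. The idea of using the Weyl group is taken from that work. For products of random matrices, a reflection symmetry is known for the fluctuations of the largest Lyapunov exponent \cite{GLE}, which is not a scaling quantity at the transition. A general large deviation principle for the singular values is also known, without an explicit rate function \cite{SERT}.

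Here we replace the numerical separation of the classes by an exact one, and extend it to the symplectic class. We work with the lattice model of Ref.~\cite{SO97} and make no approximation. Result (A) exhibits a scaling function that differs between the classes, by an amount bounded below in terms of $\Lambda$ alone. Result (B) shows that the conductance distribution of a long bar has singularities whose positions are fixed by $\beta$. Both involve rare samples. Result (C) is an elementary identity that concerns typical samples. To our knowledge none of the three has been established for a microscopic Anderson model. We obtain no new value of $\nu$, and we do not prove that $\nu$ differs between the classes.

Consider a bar with $N=L^2$ sites in each layer and periodic transverse boundary conditions. The Schr\"odinger equation is
\begin{equation}
\psi_{z+1}+\psi_{z-1}+(h_z+V_z)\psi_z=E\psi_z .
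\label{model}
\end{equation}
The matrices $V_z$ are diagonal, with independent entries uniform on $[-W/2,W/2]$. The Hermitian matrix $h_z$ has nearest neighbor amplitudes $t_x$ and $t_y$, listed in Table~\ref{T1}, in $\mathbb F=\mathbb R$, $\mathbb C$ or the quaternions $\mathbb H$. Model O has no field. Model U has a rational flux $\phi$ per plaquette with reduced denominator $p\ge3$. For integer $\phi L$ it is gauge equivalent to the model of Ref.~\cite{SO97}, where the hopping along $z$ is $e^{-2\pi i\phi x}$. Model S is a stack of layers with Ando's spin orbit coupling \cite{ANDO}. We put $p=1$ for O and S, and assume
\begin{equation}
L\ge3,\qquad W>4+2|E| .
\label{range}
\end{equation}
This range contains all the energies and disorders simulated in Ref.~\cite{SO97}.

The transfer matrix of a bar of length $n$ is $M_n=T_n\cdots T_1$, where
\begin{equation}
T_z=\begin{pmatrix}E-h_z-V_z&-1\\1&0\end{pmatrix},\qquad
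T_z^\dagger JT_z=J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
It lies in the connected group $G$ of Table~\ref{T1}. The Lie algebra $\mathfrak g$ of $G$ is simple and is spanned by
\begin{equation}
u(Y)=\begin{pmatrix}0&Y\\0&0\end{pmatrix},\quad
l(Y)=\begin{pmatrix}0&0\\Y&0\end{pmatrix},\quad
m(X)=\begin{pmatrix}X&0\\0&-X^\dagger\end{pmatrix},
\end{equation}
with $Y=Y^\dagger$, and with ${\rm tr}\,X$ real in model U. The unitary matrices in $G$ form the maximal compact subgroup $K$.

The transfer matrix method \cite{MK} starts from a frame, that is, a $2N\times N$ matrix $Q$ over $\mathbb F$ with $Q^\dagger Q=1$ and $Q^\dagger JQ=0$. An example is $Q_0=\binom10$. One factorizes $M_nQ=Q'R$, where $Q'$ is a frame and $R$ is upper triangular with positive diagonal, and records
\begin{equation}
\sigma_j(M_n,Q)=\ln R_{N+1-j,\,N+1-j},\qquad j=1,\dots,N .
\end{equation}
The Lyapunov exponents are $\gamma_j=\lim\langle\sigma_j\rangle/n$, and the usual scaling variable is $\Lambda=1/(L\gamma_1)$. The higher cumulants of $\sigma$ define further scaling variables, as studied in two dimensions in Ref.~\cite{SAD}. All of them are generated by
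\begin{equation}
\kappa(\mu)=\lim_{n\to\infty}\frac1n\ln\big\langle e^{(\mu-\rho)\cdot\sigma(M_n,Q)}\big\rangle,
\qquad \rho_j=1+\beta(j-1).
\label{kappa}
\end{equation}
In particular $\kappa(\rho)=0$ and $\gamma_j=\partial_j\kappa(\rho)$.

\medskip\noindent
(A) {\it Under condition (\ref{range}), the limit (\ref{kappa}) exists for all $\mu\in\mathbb R^N$ and does not depend on $Q$. It is real analytic, has a positive definite Hessian, and is invariant under permutations and sign changes of the $\mu_j$. Consequently the scaling function
\begin{equation}
F_L(s)=\lim_{n\to\infty}\frac Ln\ln\big\langle e^{-s\sigma_2}\big\rangle
\end{equation}
satisfies
\begin{equation}
F_L(s)=F_L(2+2\beta-s)
\label{reflect}
\end{equation}
and vanishes only at $s=0$ and $s=2+2\beta$. Moreover
\begin{equation}
F^{\rm O}_L(6)-F^{\rm U}_L(6)>\frac2{\Lambda^{\rm O}},\qquad
F^{\rm O}_L(10)-F^{\rm S}_L(10)>\frac6{\Lambda^{\rm O}},\qquad
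F^{\rm U}_L(10)-F^{\rm S}_L(10)>\frac4{\Lambda^{\rm U}} .
\label{gap}
\end{equation}
The two bars in each comparison may have different $L$, $W$ and $E$.}
\medskip

At a critical point $\Lambda$ tends to a constant, about $0.58$ in the orthogonal class \cite{SO97,SOO}. The first difference in (\ref{gap}) then stays above about $3.4$ as $L\to\infty$, so it is not a correction to scaling. No change of the unit of length can remove the distinction, because it would not move the zeros of $F_L$.

The proof of (A) depends on the following property of the model.

\medskip\noindent
$(*)$ {\it There is a length $n_1$, divisible by $p$, such that $M_{n_1}$ has a probability density with respect to Haar measure on $G$, and the support of its distribution contains a neighborhood of $K$.}
\medskip

\noindent
Zariski density, as in Ref.~\cite{GM}, would not be enough, because a bounded potential could confine the products to a proper subsemigroup of $G$. Smoothing of transfer matrix products with full random blocks is studied in Ref.~\cite{DROGIN}. Here only the diagonal is random.

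We prove $(*)$ in four steps. Call $T_p\cdots T_1$ a block, and call a product of blocks with potentials in $[-W/2,W/2]$ a word. A word is interior if its potentials avoid the end points. The closure $\Gamma$ of the set of words is a semigroup. The letter $D$ denotes a real diagonal matrix.

First, suppose that some interior word $S$ has bounded powers $S^j$, $j\in\mathbb Z$. Then $S^j\to1$ along a sequence $j\to\infty$, so $S^{-1}\in\Gamma$. Write $S=S'B$, with $B=T_p\cdots T_1$ its rightmost block. Then $B^{-1}=S^{-1}S'\in\Gamma$. Replacing $V_z$ by $V_z-D$ multiplies $T_z$ on the left by $e^{u(D)}$. It therefore multiplies $B$ on the right by
\begin{equation}
c_z(D)=(T_z\cdots T_1)^{-1}e^{u(D)}(T_z\cdots T_1).
\label{cz}
\end{equation}
Thus $c_z(D)\in\Gamma$ for all small $D$, and by taking powers for all $D$. A block with arbitrary real potentials has the form $Bc_p(D_p)\cdots c_1(D_1)$, so it lies in $\Gamma$ together with its inverse. Hence $\Gamma$ is a group containing all such blocks.

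Second, we construct $S$, using a potential $v_z$ that is constant within each layer. The $h_z$ commute, and we denote their eigenvalues by $\epsilon_k(z)$. A word then splits into one $SL(2,\mathbb R)$ matrix for each channel $k$. This matrix is a product of factors $T(E-\epsilon_k(z)-v_z)$, where $T(c)=\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$. It suffices to find an interior word that is elliptic, $|{\rm tr}|<2$, in every channel.

In each model $\epsilon_k(z)=\epsilon_k'(z)+\epsilon_k''$, with both terms in $[-2,2]$ and the second independent of $z$. By (\ref{range}) there is an open interval $I_k\subset(-2,2)$, close to $-\epsilon''_k$, such that $v_z=E-\epsilon_k(z)-c$ obeys $|v_z|<W/2$ for all $c\in I_k$. For any multiple $\ell$ of $p$ this gives an interior word $w(c)$ equal to $T(c)^\ell$ in channel $k$.

Suppose inductively that the interior word $S$ is elliptic in the channels before $k$. Its trace in channel $k$ is a nonconstant polynomial in the potentials, so a small perturbation makes it different from $\pm2$. If $S$ is then elliptic in channel $k$, the induction step is complete. Otherwise it has an eigenvalue $\tau$ with $|\tau|>1$ in that channel, and $\tau^{-j}S^j$ tends there to a rank one matrix $\xi\zeta^T$. Since $T(c)$ is conjugate to a rotation by $\arccos(c/2)$,
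\begin{equation}
\zeta^Tw(c)\xi=C(c)\cos\big[\ell\arccos(c/2)+\delta(c)\big],
\end{equation}
where $C>0$ and $\delta$ are continuous and independent of $\ell$. For large $\ell$ this polynomial in $c$ changes sign at some $c_0\in I_k$.

The first step applies equally to the channels before $k$, with $D$ a multiple of the identity. It provides an interior word $w'$ such that $w(c_0)w'$ is as close as we wish to $1$ in those channels. We can lengthen $w'$ by a suitable power of $S$, and products of three matrices $T(c)$ with independent arguments fill an open subset of $SL(2,\mathbb R)$. A small perturbation therefore also ensures $\zeta^Tw'\xi\ne0$ in channel $k$. Now set
\begin{equation}
\tilde S=S^{j+1}w(c)S^jw' ,
\end{equation}
with $c$ in a small interval around $c_0$. Let $j\to\infty$ along a sequence for which $S^j\to1$ in the earlier channels. In those channels $\tilde S$ is close to $S$, hence elliptic. In channel $k$,
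\begin{equation}
\tau^{-2j-1}\,{\rm tr}\,\tilde S\to(\zeta^Tw(c)\xi)(\zeta^Tw'\xi).
\end{equation}
The limit has opposite signs at the two ends of the interval. For large $j$ the trace therefore vanishes at some $c$, and $\tilde S$ is elliptic in channel $k$ too. This completes the induction.

Third, we show that the closed group $\Gamma$ is all of $G$. In this step take $V_z=0$, so that $T_z=e^{u(A_z)}J$ with $A_z=E-h_z$. Let $\mathfrak h_0$ be the Lie algebra of $\Gamma$, and let $\mathfrak h_z=T_z\mathfrak h_{z-1}T_z^{-1}$, which has period $p$ in $z$. By (\ref{cz}) each $\mathfrak h_z$ contains $u(D)$. It therefore also contains $T_{z+1}^{-1}u(D)T_{z+1}=-l(D)$ and $[u(D),l(1)]=m(D)$. In particular $J=\exp\frac\pi2[l(1)-u(1)]$ normalizes each $\mathfrak h_z$, so that $\mathfrak h_z=e^{u(A_z)}\mathfrak h_{z-1}e^{-u(A_z)}$. This algebra contains
\begin{equation}
e^{u(A_z)}l(D)e^{-u(A_z)}=l(D)+m(A_zD)-u(A_zDA_z).
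\end{equation}
The three terms have different eigenvalues under commutation with $m(1)$, so $m(A_zD)\in\mathfrak h_z$. Then $2u(A_z)=[m(A_z),u(1)]$ lies in $\mathfrak h_z$, and all the $\mathfrak h_z$ equal one algebra $\mathfrak h$.

For sites $r\ne r'$ let $e_{rr'}$ be the matrix unit, and define the real vector space
\[
\mathbb F_{rr'}=\{c\in\mathbb F:\ m(ce_{rr'})\in\mathfrak h\}.
\]
Resolving $m(A_z)$ into joint eigenvectors of commutation with the $m(D)$ shows that $\mathbb F_{rr'}$ contains $h_z(r,r')$ for every $z$. Commutators give $\mathbb F_{rr'}\mathbb F_{r'r''}\subset\mathbb F_{rr''}$ for distinct sites. Choose a $z$ independent gauge in which the amplitudes of $h_p$ are $1$ on a spanning tree of the layer. Then $1$ belongs to every $\mathbb F_{rr'}$. The inclusion now forces all these spaces to equal a single real subalgebra $\mathbb F_0$, which contains every hopping amplitude in this gauge.

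In model O we have $\mathbb F_0=\mathbb R$. In model U it contains the nonreal number $e^{2\pi i\phi}$, so $\mathbb F_0=\mathbb C$. In model S it contains the plaquette product $f=t_xt_yt_x^{-1}t_y^{-1}$ and its conjugates by $t_x$ and $t_y$. These conjugations rotate the imaginary quaternions by an angle $2\eta\in(0,\pi)$ about perpendicular axes. The two rotations do not commute, so $f$ is not real. They preserve no common line, so $f$ fails to commute with one of its conjugates, and $\mathbb F_0=\mathbb H$.

In all cases $\mathfrak h$ contains $[m(ce_{rr'}),u(e_{r'r'})]=u(ce_{rr'}+\bar ce_{r'r})$ for every $c\in\mathbb F$. It thus contains every $u(Y)$ and, by conjugation with $J$, every $l(Y)$. These generate a nonzero ideal of $\mathfrak g$, so $\Gamma=G$.

Fourth, we obtain a density by the maximal rank argument of control theory \cite{JS}. For a word $w$, let $\mathfrak r(w)\subset\mathfrak g$ be the space of first order variations $\delta w\,w^{-1}$ under changes of its potentials. Then
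\begin{equation}
\mathfrak r(ww')=\mathfrak r(w)+w\,\mathfrak r(w')\,w^{-1}.
\label{rank}
\end{equation}
Choose $w$ with $\dim\mathfrak r(w)$ maximal. Then $w\,\mathfrak r(w')w^{-1}\subset\mathfrak r(w)$ for all $w'$. Counting dimensions, the span of all the $\mathfrak r(w')$ equals $\mathfrak r(w)$. By (\ref{rank}) this span is invariant under conjugation by words, hence by $G$, so it is $\mathfrak g$.

The map from potentials to products of this length is polynomial. Its differential is onto at one point, hence almost everywhere. Products of this length, and all longer ones, therefore have a density, and the words of this length contain an open set $\mathcal U$. Since words are dense, some word $w''$ lies in $\mathcal U^{-1}$. Then $w''\mathcal U$ is a neighborhood of $1$ made of words of equal length. Because $G$ is connected, a high enough power of this neighborhood contains any given compact set. This proves $(*)$.

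To prove (A) we use a tilted transfer operator, a standard tool for random matrix products \cite{BL}. Identify frames whose columns differ by factors of modulus one. They form a compact space on which $K$ acts transitively. The vector $\sigma$ is the Iwasawa cocycle of $G$, and it obeys $\sigma(M'M,Q)=\sigma(M',Q')+\sigma(M,Q)$. On continuous functions of $Q$ define
\begin{equation}
(P_\mu f)(Q)=\big\langle e^{(\mu-\rho)\cdot\sigma(M_{n_1},Q)}f(Q')\big\rangle .
\end{equation}
Write $Q=kQ_0$ with $k\in K$. The dependence on $Q$ then enters only through a right translate of the compactly supported density of $M_{n_1}$. Translation is continuous in $L^1$, so $P_\mu$ is compact by the Arzel\`a--Ascoli theorem. The support contains $K$, so $P_\mu f>0$ everywhere when $f\ge0$ and $f\ne0$.

By the Krein--Rutman theorem \cite{KR}, such an operator has a simple positive eigenvalue with a strictly positive eigenfunction $f_\mu$, and the rest of its spectrum has smaller modulus. The average in (\ref{kappa}) at length $jn_1$ is $(P_\mu^j1)(Q)$, and leftover layers change $\sigma$ by a bounded amount. The limit therefore exists for every $Q$, and the eigenvalue is $e^{n_1\kappa(\mu)}$. It is analytic in $\mu$ because it is simple and isolated.

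For the Hessian, consider the Markov chain of frames with transition operator $f\mapsto e^{-n_1\kappa}f_\mu^{-1}P_\mu(f_\mu f)$. It has a spectral gap and a stationary distribution of full support. The second derivative of $n_1\kappa$ in a direction $y$ is the asymptotic variance per step of $y\cdot\sigma$ along this chain. The gap lets us solve the Poisson equation. This gives a constant $c$ and a continuous function $\chi$ such that
\begin{equation}
y\cdot\sigma(M,Q)-c+\chi(Q')-\chi(Q)
\label{mart}
\end{equation}
is a martingale increment, whose stationary mean square is that variance. If the variance is zero, (\ref{mart}) vanishes for every $Q$ and every $M$ in the support. Taking $M=1$ gives $c=0$. Taking $M=e^{m(D)}$ with $D$ small, which fixes $Q_0$, then gives $y=0$. The Hessian is therefore positive definite.

The symmetry follows from a theorem of Harish-Chandra \cite{HELG}. Let $dQ$ be the $K$ invariant probability measure, and let $\rho$ be half the sum of the positive restricted roots, counted with multiplicity. The theorem states that for each $M\in G$ the spherical function
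\begin{equation}
Z_\mu(M)=\int dQ\;e^{(\mu-\rho)\cdot\sigma(M,Q)}
\end{equation}
is invariant under the Weyl group acting on $\mu$. For our three groups the positive roots are $\sigma_j\pm\sigma_i$ for $j>i$, with multiplicity $\beta$, and $2\sigma_j$, with multiplicity $1$. This gives the vector $\rho$ in (\ref{kappa}), and the Weyl group consists of permutations and sign changes. The convergence in (\ref{kappa}) is uniform in $Q$, so
\begin{equation}
\kappa(\mu)=\lim_{n\to\infty}n^{-1}\ln\langle Z_\mu(M_n)\rangle ,
\label{kZ}
\end{equation}
and $\kappa$ has the same invariance.

Finally, $F_L(s)=L\kappa(1,1+\beta-s,\rho_3,\dots,\rho_N)$, and changing the sign of the second argument gives (\ref{reflect}). Strict convexity allows no zeros besides $0$ and $2+2\beta$. Together with the symmetry it also gives $\gamma_2>\gamma_1>0$. Since $F_L'(0)=-L\gamma_2$, the tangent at the second zero has slope $L\gamma_2$. Hence
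\begin{equation}
F_L(s)\ge L\gamma_2\,(s-2-2\beta)>\frac{s-2-2\beta}{\Lambda}\qquad (s>2+2\beta).
\end{equation}
With $F^{\rm U}_L(6)=F^{\rm S}_L(10)=0$ this yields (\ref{gap}) and completes the proof of (A).

Up to signs and factorials, the Taylor coefficients of $F_L$ at $s=0$ are the cumulants of $\sigma_2$ per length $L$. Since $F_L$ is analytic, bars in different classes never have proportional sequences of cumulants. Carrying this last statement to $L=\infty$ needs an assumption, whereas (\ref{gap}) does not. If the critical $F_L$ converge, along with their derivatives at $0$, to functions analytic on $[0,6]$, then (\ref{gap}) forces at least one critical cumulant amplitude to differ between the orthogonal and unitary classes. Without analyticity of the limit, the difference could be confined to rare samples.

The conductance carries its own signature of $\beta$. Attach ideal leads in which all $N$ channels propagate. For leads made of uncoupled chains at their band center, the conductance per spin or Kramers partner is \cite{BEEN}
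\begin{equation}
g=\sum_{j=1}^N\cosh^{-2}x_j,\qquad 0\le x_1\le\dots\le x_N ,
\end{equation}
where $e^{\pm x_j}$ are the singular values of $M_n$. Other leads with $N$ open channels change the $x_j$ by bounded amounts, which do not affect what follows. Define
\begin{equation}
q_k=\beta k(k+1)/4\quad(1\le k<N),\qquad q_0=-1/2,\qquad q_N=\infty .
\end{equation}
For $q_{k-1}\le q<q_k$ let
\begin{equation}
\mu_j(q)=\begin{cases}1+\beta(k-1)/2+2q/k,& j\le k,\\ \rho_j,& j>k ,\end{cases}
\label{path}
\end{equation}
and for $q<-1/2$ let $\mu(q)=(0,\rho_2,\dots,\rho_N)$.

\medskip\noindent
(B) {\it Under condition (\ref{range}), for every real $q$,
\begin{equation}
\Psi(q)\equiv\lim_{n\to\infty}\frac1n\ln\langle g^{-q}\rangle=\kappa(\mu(q)).
\label{psi}
\end{equation}
The function $\Psi$ is continuously differentiable. It is analytic except at $q_0,q_1,\dots,q_{N-1}$, and at each of these points $\Psi''$ has a nonzero jump.}
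\medskip

For the proof let $\mathcal C=\{\mu:0\le\mu_1\le\dots\le\mu_N\}$. We use the known estimate \cite{NPP} that, for $\mu\in\mathcal C$,
\begin{equation}
C^{-1}e^{(\mu-\rho)\cdot x}\le Z_\mu(M)\le C(1+|x|)^{N^2}e^{(\mu-\rho)\cdot x},
\end{equation}
with $C$ independent of $M$. Since $|x|$ is at most proportional to $n$, (\ref{kZ}) gives
\begin{equation}
\lim_{n\to\infty}n^{-1}\ln\big\langle e^{(\mu-\rho)\cdot x}\big\rangle=\kappa(\mu),\qquad\mu\in\mathcal C .
\label{cartan}
\end{equation}
Because $e^{-2x_1}\le g\le4Ne^{-2x_1}$, we may replace $g^{-q}$ by $e^{2qx_1}$. For $k=1$, (\ref{psi}) is then a special case of (\ref{cartan}).

For $k\ge2$ put $\mu=\mu(q)$, which lies in $\mathcal C$ and has $\mu_k<\mu_{k+1}$ if $k<N$. The numbers $\mu_j-\rho_j$ with $j\le k$ are nonnegative and sum to $2q$, so
\begin{equation}
0\le(\mu-\rho)\cdot x-2qx_1\le2q(x_k-x_1).
\label{sandwich}
\end{equation}
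The left inequality shows that the growth rate is at most $\kappa(\mu)$.

For the reverse bound, reweight the ensemble by $e^{(\mu-\rho)\cdot x}$. Let $\omega_j=2j-k-1$ for $j\le k$ and $\omega_j=0$ otherwise. Then $\omega\cdot x\ge x_k-x_1$, and $\mu+t\omega\in\mathcal C$ for small $t>0$. By (\ref{cartan}) and Markov's inequality, the reweighted probability that $x_k-x_1>\varepsilon n$ is at most
\begin{equation}
\exp\big\{n[\kappa(\mu+t\omega)-\kappa(\mu)-t\varepsilon+o(1)]\big\}.
\end{equation}
The first $k$ components of $\mu$ are equal, so permutation symmetry gives $\omega\cdot\nabla\kappa(\mu)=0$. For small $t$ the probability therefore tends to zero. The right inequality in (\ref{sandwich}) now shows that the growth rate is at least $\kappa(\mu)-2q\varepsilon$, for every $\varepsilon>0$.

For $q<-1/2$ the middle expression in (\ref{sandwich}) equals $(2|q|-1)x_1$. The same argument works with $\omega=(1,0,\dots,0)$, because sign symmetry gives $\partial_1\kappa=0$ at $\mu_1=0$. This proves (\ref{psi}).

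The path (\ref{path}) is continuous and piecewise linear, so $\Psi$ is analytic between its corners. At $q_k$, with $k\ge1$, the first $k+1$ components of $\mu$ coincide. The corresponding first derivatives of $\kappa$ are equal, so $\Psi'=2\partial_1\kappa$ on both sides. The corresponding block of the Hessian has entries $a_k\delta_{ij}+b_k$, and positive definiteness requires $a_k>0$. Thus $\Psi''$ equals $4a_k/k+4b_k$ on the left and $4a_k/(k+1)+4b_k$ on the right, so that
\begin{equation}
\Psi''(q_k+0)-\Psi''(q_k-0)=-\frac{4a_k}{k(k+1)}<0 .
\end{equation}
At $q_0$ the first derivative vanishes on both sides, and the second jumps by $4\partial_1^2\kappa>0$. This completes the proof of (B).

Since $\Psi$ is finite and differentiable everywhere, the G\"artner--Ellis theorem \cite{DZ} applies. The variable $-n^{-1}\ln g$ obeys a large deviation principle whose rate function is the Legendre transform of $\Psi$. The curvature of this rate function jumps where its slope equals $q_k$, $k\ge1$, which is where $x_1$ merges with $x_{k+1}$. The first jump occurs at slope $1/2$, $1$ or $2$ in the three classes (Table~\ref{T2}). These positions do not depend on $L$, $W$ or $E$. We have no lower bound on the size of the jumps that is uniform in $L$.

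One may still ask whether a field could become irrelevant for typical samples as $L\to\infty$. Take a closed sample of size $L\times L\times L_z$, with $L_z=L+1$, periodic boundary conditions and integer $\phi L$. Use the gauge of Ref.~\cite{SO97} and add an Aharonov--Bohm twist $\theta$, so that the hopping along $z$ is $\exp(-2\pi i\phi x+i\theta/L_z)$. The effects of twists and fields on critical level statistics were compared numerically in Ref.~\cite{BATSCH}. Let $\mathcal N(\theta)$ be the number of levels below $E$, and set
\begin{equation}
\Delta(\theta,\theta')=\langle|\mathcal N(\theta)-\mathcal N(\theta')|\rangle,\qquad\alpha=2\pi\phi .
\end{equation}
The quantity $\Delta(2\alpha,0)$ is a Thouless number: it measures the shift of the levels under a change of boundary condition, in units of their spacing. For $\phi=1/4$ it compares periodic with antiperiodic conditions, as in Ref.~\cite{ET}. The quantity $\Delta(\alpha,-\alpha)$ measures the violation of TRS.

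\medskip\noindent
(C) {\it In the field, for all $W$ and $E$, the variables $\mathcal N(\alpha)-\mathcal N(-\alpha)$ and $\mathcal N(2\alpha)-\mathcal N(0)$ have the same distribution. In particular
\begin{equation}
\Delta(\alpha,-\alpha)=\Delta(2\alpha,0).
\label{thouless}
\end{equation}
In models O and S, $\Delta(\theta,-\theta)=0$ for every $\theta$.}
\medskip

The second statement holds because time reversal maps $\theta$ to $-\theta$. For the first, translate the sample by one lattice spacing along $x$. This preserves the distribution of the potential and shifts $\theta$ by $2\pi\phi L_z$, which equals $\alpha$ modulo $2\pi$. The spectrum has period $2\pi$ in $\theta$. The random functions $\mathcal N(\theta)$ and $\mathcal N(\theta+\alpha)$ therefore have the same distribution, and (C) follows.

In the scaling theory of localization the Thouless number has a nonzero limit at the transition \cite{ET}. At any critical point with that property, (\ref{thouless}) shows that the violation of TRS has the same nonzero limit. The field cannot then be an irrelevant perturbation.

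To summarize, we have proved for the three dimensional lattice model that a finite size scaling function, and the conductance statistics of long bars, distinguish the orthogonal, unitary and symplectic classes at every cross section. The separation (\ref{gap}) persists as $L\to\infty$ whenever $\Lambda$ stays bounded. The existence of the scaling limit, the differences in $\nu$ and $\Lambda_c$, and the critical conductance distribution of a cube are not established here and still rest on simulation.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Model & $t_x$ & $t_y$ & $\mathbb F$ & $\beta$ & $G$\\
\hline
O & $1$ & $1$ & $\mathbb R$ & $1$ & $Sp(2N,\mathbb R)$\\
U & $e^{2\pi i\phi z}$ & $1$ & $\mathbb C$ & $2$ & $SU(N,N)$\\
S & $e^{{\bf i}\eta}$ & $e^{{\bf j}\eta}$ & $\mathbb H$ & $4$ & $SO^*(4N)$\\
\hline
\end{tabular}
\caption{The three models and their transfer matrix groups. In model S, ${\bf i}$ and ${\bf j}$ are quaternion units and $0<\eta<\pi/2$.}
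\label{T1}
\end{table}

\begin{table}[h]
\begin{tabular}{|l|l|l|l|}
\hline
Model & Zeros of $F_L$ & Singular orders $q_1,q_2,q_3,\dots$ & $\Delta(\alpha,-\alpha)$\\
\hline
O & $0,\ 4$ & $1/2,\ 3/2,\ 3,\dots$ & $0$\\
U & $0,\ 6$ & $1,\ 3,\ 6,\dots$ & $\Delta(2\alpha,0)$\\
S & $0,\ 10$ & $2,\ 6,\ 12,\dots$ & $0$\\
\hline
\end{tabular}
\caption{The exact results (A), (B) and (C). None has finite size corrections in $L$.}
\label{T2}
\end{table}

\end{document}
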